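\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ppot}{\mathcal{P}}
\newcommand{\Tpot}{\mathcal{T}}
\newcommand{\It}{\widetilde I}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Moving critical curves and convergent metric response in horizon scale interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A test of a black hole spacetime relies on the small change of the visibilities under a metric deformation. A recent M87* analysis found numerically that this response can be unstable while the image is stable, and it obtained no convergent response. We prove that the effect is general, find its rate, and remove it. We treat Kerr-like metrics with a deformed radial function, including tidal charge and dark matter mass functions, at any subextremal spin and any inclination short of edge on. The source is stationary, axisymmetric, and optically thin, and it emits on the photon shell. Consider a randomly placed pixel grid of spacing $h$ and a deformation of size $\ep$ that moves the critical curve. The rms error of the image visibilities is $O(h)$. The rms error of the response per unit deformation is bounded above and below by multiples of $h/\sqrt{|\ep|}$ when $|\ep|\ll h$. The pixel sum of the exact derivative has no limit as $h\to0$, even in probability. Both statements hold for infinitely smooth volume emission and after screen smoothing. We then let the rays follow the critical curve. With the same number of rays, the response error becomes $O(h)$ uniformly in $\ep$, with all photon subrings included. For smooth sources, a graded version converges faster than any power of the number of rays. The bounds extend to the nuisance projected closure likelihood. The work is analytic and gives no observational constraint.
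\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Event Horizon Telescope has resolved M87* on the scale of its photon orbits \cite{EHT2019I}, and its data are used to test departures from Kerr \cite{Psaltis2020,Kocherlakota2021}. A direct test compares the data with the difference between two model predictions. Fathi \cite{Fathi2026} examined this difference for a tidal charge and a dual-cone source. Between $192^2$ and $224^2$ pixels, the smoothed Kerr image changed by about $0.45\%$ and the response changed by about $49\%$. Pixel integration and Gaussian smoothing did not help. That work concluded that response convergence is a separate safeguard for spacetime inference. It named point sampling of grazing-enhanced surfaces as the likely origin and recommended a smooth volumetric source. It did not derive an error law or find a method that passes the safeguard.

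The difficulty of sampling the photon ring is well known. An optically thin image diverges logarithmically at the critical curve and contains exponentially narrow subrings \cite{GHW2019,Johnson2020,GL2020}. Fixed grids alias these rings \cite{Tsang2026}. Codes therefore refine the screen adaptively \cite{Wong2021,Gelles2021,AART} or stop after a few crossings \cite{Paugnat2022}. A later dark matter study by Fathi \cite{FathiEcho} uses an adaptive mesh for three image orders and compares coarse and fine results. These methods control the image of a given metric. We know of no error bound for them that remains valid for the response as the deformation tends to zero.

Derivatives of images are now also computed directly. The code \texttt{Jipole} differentiates the intensity of each pixel \cite{Jipole,Motta2026}, and its authors note that the spin derivative becomes large near the photon ring. Chu and Zhang \cite{ChuZhang2026} compute accurate adjoint derivatives along rays. They warn that a discrete derivative can match finite differences while the underlying angular integral is unconverged. The remaining question is whether the sum of exact pixel derivatives approaches the derivative of a visibility.

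Computer graphics has a related problem. There the moving object is an occlusion edge, and its contribution is recovered by sampling the edge \cite{Li2018} or by a change of variables that holds it fixed \cite{Loubet2019,Bangaru2020}. We borrow the second idea. A critical curve is harder than an edge, because the intensity is unbounded and infinitely many subrings accumulate on it. It must be shown that one change of variables controls all of them.

For a deformation of size $\ep$ and a pixel spacing $h$, we prove three results:
\begin{enumerate}
\item on a fixed screen, the response error has the sharp order $h/\sqrt{|\ep|}$, however smooth the source is (Theorem~\ref{th:finite});
\item on a fixed screen, the exact tangent response does not converge under refinement (Theorem~\ref{th:tangent});
\item on a screen that follows the critical curve, the response converges uniformly in $\ep$, at first order for Lipschitz sources and beyond all orders for smooth ones (Theorems~\ref{th:moving} and \ref{th:graded}).
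\end{enumerate}
To our knowledge, these are the first such bounds for black hole images.

Section~\ref{sec:geometry} locates the critical curve, and Sec.~\ref{sec:source} describes the intensity near it. Section~\ref{sec:sampling} defines the observables and the grid. Section~\ref{sec:fixed} proves the failure of the fixed screen, and Sec.~\ref{sec:moving} constructs the convergent response. Sections~\ref{sec:discussion} and \ref{sec:conclusions} contain the discussion and conclusions. The longer supporting proofs are in the appendices.

\section{Geometry and the critical curve}\label{sec:geometry}

\subsection{Radial and polar motion}

We use geometric units with $M=1$ and the metric family of Ref.~\cite{Fathi2026},
\begin{equation}
\dd s^2=-\frac{\Delta}{\Sigma}(\dd t-a\sin^2\theta\,\dd\phi)^2
+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)\dd\phi-a\,\dd t\right]^2
+\frac{\Sigma}{\Delta}\dd r^2+\Sigma\,\dd\theta^2,
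\end{equation}
where
\begin{equation}
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2r+a^2+\ep\,b(r).
\end{equation}
The choice $b=1$ gives the tidal charge $\ep=q/M^2$ \cite{Aliev2005}. The choice $b=-2rM_{\rm DM}(r)$ gives a dark matter mass function with amplitude $\ep$. Put $w=1/r$ and $f=w^2\Delta$, and let $w_+(\ep)$ be the outer horizon. We assume that $w^2b(1/w)$ is smooth on $[0,1]$ and zero at $w=0$. This covers the tidal charge and any smooth halo truncated at a finite radius. We fix $|a|<1$ and an inclination $0\le i<\pi/2$, and we restrict $\ep$ to a small interval around zero.

A ray with Bardeen coordinates $(\alpha,\beta)$ has conserved quantities $\lambda=-\alpha\sin i$ and $\eta=\beta^2+(\alpha^2-a^2)\cos^2i$ \cite{Carter1968,Bardeen1973}. We use shifted polar coordinates on the screen,
\begin{equation}
x=(\alpha+a\sin i,\beta)=\rho(\cos\vp,\sin\vp),\qquad
\bar a=a\cos i,\qquad \kappa=a\sin i\cos\vp .
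\end{equation}
Then $\rho^2=\eta+(\lambda-a)^2$. Let $\mu=\cos\theta$, and let a dot denote the derivative with respect to Mino time $\tau$, measured backward from the observer. The geodesic equations are
\begin{align}
\dot w^2&=\Ppot\equiv\left[1+(\bar a^2+\kappa\rho)w^2\right]^2-\rho^2w^2f,
& (w,\dot w)_{\tau=0}&=(0,1),\label{eq:radial}\\
\dot\mu^2&=\Tpot\equiv\eta+(a^2-\eta-\lambda^2)\mu^2-a^2\mu^4,
& (\mu,\dot\mu)_{\tau=0}&=(\cos i,\beta\sin i).\label{eq:polar}
\end{align}
They are continued through turning points by $\ddot w=\Ppot'/2$ and $\ddot\mu=\Tpot'/2$. The polar motion at fixed $x$ does not depend on $\ep$.

\subsection{Displacement of the critical curve}

The radial potential factorizes as
\begin{equation}
\Ppot=(1+\bar a^2w^2)(1-\rho U)\left[(1+\bar a^2w^2)(1-\rho U)+2\rho w\sqrt f\right],
\qquad U=\frac{\sqrt\Delta-\kappa}{r^2+\bar a^2}.
\label{eq:factor}
\end{equation}
An incoming ray therefore turns at the first zero of $1-\rho U$. Critical curves of separable metrics have been studied extensively, most recently in Ref.~\cite{Yan2026}. The curves $\rho U=1$ at fixed $r$ are the conics of closest approach considered in Ref.~\cite{WongMummery2026}. We need only the following elementary facts.

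\begin{lemma}\label{lem:curve}
For each $\vp$, the function $U$ has a unique global maximum on $[0,w_+]$, at an interior point $w_c=1/r_c$. The maximum is nondegenerate, and $\partial_wU>0$ on $[0,w_c)$. The critical curve is the smooth curve $\rho=\rho_c(\vp;\ep)=1/U(w_c)$. It has $\eta>0$, and
\begin{equation}
\partial_\ep\rho_c=-\frac{\rho_c^2\,b(r_c)}{2\sqrt{\Delta(r_c)}\,(r_c^2+\bar a^2)} .
\label{eq:shift}
\end{equation}
\end{lemma}

\begin{proof}
Take $\ep=0$ and put $H=\sqrt\Delta$. Then $(r^2+\bar a^2)^2\partial_rU=2r[\kappa-k(r)]$, with
\begin{equation}
k=H-\frac{r^2+\bar a^2}{2r}H',\qquad
k'=\frac{r^2+\bar a^2}{2r}\left(\frac{H'}{r}-H''\right).
\end{equation}
Here $H'>0$ and $H''=(a^2-1)/H^3<0$. Thus $k'>0$, and $k$ runs from $-\infty$ at the horizon to $+\infty$. This gives one nondegenerate maximum. Also $\partial_wU=1$ at $w=0$. The stated properties persist for small $\ep$, because $U$ is smooth away from the horizon and continuous up to it. By Eq.~\eqref{eq:factor}, rays with $\rho<\rho_c$ reach the horizon and rays with $\rho>\rho_c$ return to infinity, both in finite Mino time. Differentiating the maximum value gives Eq.~\eqref{eq:shift}.

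If $\eta\le0$, then $\lambda^2\le\alpha^2\le a^2$. In Kerr this gives
\begin{equation}
r^4\Ppot=r^4+(a^2-\eta-\lambda^2)r^2+2\rho^2r-a^2\eta\ \ge\ r^4 ,
\label{eq:vortical}
\end{equation}
so the ray is not critical. Hence $\eta>0$ on the Kerr curve and on nearby curves.
\end{proof}

For $a=0$ and $b=1$, Eq.~\eqref{eq:shift} gives the Reissner--Nordstr\"om value $-\sqrt3/2$. A tidal charge moves every point of the curve. We write
\begin{equation}
\delta_\ep(\vp)=\rho_c(\vp;\ep)-\rho_c(\vp;0),\qquad d=\rho-\rho_c,\qquad L=1+\bigl|\ln|d|\bigr| .
\end{equation}
We also fix a closed annulus around the Kerr curve on which $\eta>0$ and $\rho>0$, and we call it the collar. The deformed curves lie in its interior.

\section{Source class and near critical intensity}\label{sec:source}

\subsection{Surface and volume emission}

Let $Z=(w,\dot w,\mu,\dot\mu)$, and let $\tau_e$ be the time at which the ray is captured or escapes. A stationary, axisymmetric, optically thin source gives
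\begin{equation}
I_\ep(x)=\int_0^{\tau_e}S(Z,x;\ep)\,\dd\tau+\sum_m\ \sum_{\tau_n<\tau_e}W_m(Z(\tau_n),x;\ep).
\label{eq:intensity}
\end{equation}
The first term is volume emission. The second runs over finitely many surfaces $\mu=\mu_m$ and their crossing times $\tau_n$. The weights include all redshift, beaming, and path length factors. We assume that
\begin{enumerate}
\item $S$ and $W_m$ are nonnegative, are locally Lipschitz in all arguments, and vanish for $w\le0$ and $w\ge w_+$;
\item $|\mu_m|<\cos i$, so that the observer lies inside any emitting cone.
\end{enumerate}
The equatorial plane is allowed, and so are grazing rays. We call the source \emph{smooth} if its weights are $C^\infty$ and no ray is tangent to an emitting surface at $0\le w\le w_+$.

Appendix~\ref{app:cone} shows that the dual-cone weight of Ref.~\cite{Chang2024}, with a capped path length, satisfies the first assumption under mild conditions on its exponents. This is the type of source used in Ref.~\cite{Fathi2026}.

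\subsection{Intensity near the critical curve}

From here on, $c$ and $C$ are positive constants that can change from line to line. They may depend on the geometry, the source, the collar, and the kernel introduced below. They never depend on $\ep$, the grid, or the rendering depth. For Lipschitz weights, a derivative bound means the corresponding local Lipschitz bound.

\begin{lemma}\label{lem:near}
In the collar, write $I_\ep=\It(d,\vp,\ep)$ with $d=\rho-\rho_c(\vp;\ep)\ne0$. Then
\begin{align}
|\It-\Lambda(\vp;\ep)L|&\le C,\label{eq:log}\\
|d\,\partial_d\It|&\le C,\label{eq:dder}\\
|\partial_\ep\It|&\le CL^2.\label{eq:eder}
\end{align}
The coefficient $\Lambda=\mathcal E/\gamma$ is Lipschitz. Here $\mathcal E$ is the mean emission per unit Mino time along the spherical photon orbit at $w_c$, and $\gamma^2=\Ppot''(w_c)/2$ on that orbit. On bounded sets outside the collar, $I_\ep$ is bounded and is Lipschitz in $\ep$ at fixed $x$.

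For a smooth source, $I_\ep(x)$ is smooth in $(x,\ep)$ off the critical curve. Any product of $k$ operators chosen from $d\partial_d$, $\partial_\vp$, and $\partial_\ep$, applied to $\It$, is bounded by $C_kL^{k+1}$.
\end{lemma}

The proof is in Appendix~\ref{app:near}. Equation~\eqref{eq:log} is the familiar logarithm \cite{GHW2019,Johnson2020,GL2020}. The important estimate is Eq.~\eqref{eq:eder}. At fixed distance from the curve, the sensitivity to the metric grows only as a power of the image order. At a fixed screen point it is
\begin{equation}
\partial_\ep I_\ep\big|_x=\partial_\ep\It-(\partial_\ep\rho_c)\,\partial_d\It ,
\label{eq:chain}
\end{equation}
and the last term is of order $1/d$, which is exponential in the image order.

\section{Visibilities and pixel sampling}\label{sec:sampling}

\subsection{Observables}

Let $g(x)$ be a smooth complex kernel with compact support. We define the observable and its response per unit deformation by
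\begin{equation}
V_\ep=\int g\,I_\ep\,\dd^2x,\qquad Y_\ep=\frac{V_\ep-V_0}{\ep}.
\end{equation}
A visibility has $g$ equal to a Fourier factor times a window on the field of view. A pixel of a smoothed image has $g$ equal to the windowed smoothing kernel. Smoothing therefore changes only $g$.

A renderer may stop rays early. We say that it has depth $d_*\ge0$ if its intensity lies between $0$ and $I_\ep$ and equals $I_\ep$ wherever $|d|\ge d_*$. A ray has at most $CL$ crossings, so a large budget of $n$ crossings gives $d_*\le Ce^{-cn}$. The complete image has $d_*=0$. We neglect errors in the integration of individual rays.

\subsection{Grid placement}

Any one grid can be accurate by accident. We therefore average over its offset, orientation, and exact spacing. The nodes are $x_j=h'O(j+v)$ with $j\in\mathbb Z^2$. The offset $v$ is uniform on the unit square, $O$ is a uniform rotation, and $\ln h'$ is uniform on $[\ln h,\ln2h]$, all independently. The pixel sum is
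\begin{equation}
\langle F\rangle_h=h'^2\sum_jF(x_j).
\end{equation}
The same grid is used for both metrics in a response.

\begin{lemma}\label{lem:grid}
Let $F$ be square integrable with compact support, and let $\widehat F(k)=\int Fe^{-2\pi ik\cdot x}\dd^2x$. Then $\Ex\langle F\rangle_h=\int F\,\dd^2x$ and
\begin{equation}
ch^2\int_{|k|>1/(2h)}|\widehat F|^2\,\dd^2k\ \le\ \operatorname{Var}\langle F\rangle_h\ \le\ Ch^2\|F\|_2^2 .
\label{eq:var}
\end{equation}
The mean number of nodes in a set $A$ lies between $|A|/(4h^2)$ and $|A|/h^2$. The mean number of ordered pairs of distinct nodes in $A\times B$ is at most $C|A||B|/h^4$.
\end{lemma}

This is a standard type of averaging argument \cite{Kendall1948,BeckChen1987,SubrKautz2013}, and Appendix~\ref{app:grid} gives the proof. Since $gI_\ep$ is square integrable by Eq.~\eqref{eq:log}, the rms error of $V_\ep$ for the complete image is at most $Ch$. The image itself always converges.

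\section{How the fixed screen fails}\label{sec:fixed}

\subsection{The response integrand}

The usual estimate of the response is
\begin{equation}
Y^{\rm fix}_{\ep,h}=\langle G_\ep\rangle_h,\qquad G_\ep=g\,\frac{I_\ep-I_0}{\ep},
\end{equation}
where the intensities are rendered to depth $d_*$. If their derivative at $\ep=0$ exists for almost every $x$, we use it to define $G_0$. Then $Y^{\rm fix}_{0,h}$ is the result of exact automatic differentiation.

In this section $d$ is measured from the Kerr curve. We assume that, at some point of that curve,
\begin{equation}
\Lambda>0,\qquad b(r_c)\ne0,\qquad g\ne0 .
\label{eq:active}
\end{equation}
In words, some part of the photon ring is luminous, is displaced, and is seen by the observable. For a tidal charge and a visibility whose field contains the ring, only emission on the photon shell is required.

\begin{lemma}\label{lem:G}
There are constants $K$, $\ell$, and $s_0$ with the following properties.
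\begin{enumerate}
\item[(a)] If $|d|\ge K(|\ep|+d_*)$, then $|G_\ep|\le C/|d|$.
\item[(b)] If $s>0$ and $K(|\ep|+d_*)\le s\le s_0$, the strip $s\le d\le\ell s$ contains a set $A_s$ of area between $cs$ and $Cs$ on which $|G_\ep|\ge c/s$.
\item[(c)] If $d_*=0$ and $\ep\ne0$, then $\|G_\ep\|_2^2\le C/|\ep|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $K\ge2$ so that $|\delta_\ep|\le K|\ep|/2$. In the region of part (a), all curves with parameter between $0$ and $\ep$ remain at radial distance at least $|d|/2\ge d_*$. The truncation has no effect there. Integrating Eq.~\eqref{eq:chain} in $\ep$ and using Lemma~\ref{lem:near} proves (a).

For (b), take an arc of angles on which $\Lambda\ge c$, $|\delta_\ep|\ge c|\ep|$, and $|g|\ge c$ near the curve. Such an arc exists by Eqs.~\eqref{eq:shift} and \eqref{eq:active}. At fixed $\vp$, Eq.~\eqref{eq:eder} gives $I_\ep-I_0=\It(d-\delta_\ep,\vp,0)-\It(d,\vp,0)+O(|\ep|L^2)$. Hence
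\begin{align}
\int_s^{\ell s}(I_\ep-I_0)\,\dd d
&=\left(\int_{s-\delta_\ep}^{s}-\int_{\ell s-\delta_\ep}^{\ell s}\right)\It(d,\vp,0)\,\dd d+O(|\ep|\,\ell s\ln^2s)\nonumber\\
&=\delta_\ep\left[\Lambda\ln\ell+O(1)\right]+O(|\ep|\,\ell s\ln^2s).
\end{align}
The $O(1)$ term comes from Eq.~\eqref{eq:log} and is independent of $\ell$. Choose $\ell$ large and then $s_0$ small. This gives $\int_s^{\ell s}|G_\ep|\,\dd d\ge c'$ for some $c'>0$. By dominated convergence the same holds for $G_0$. Since $|G_\ep|\le C/s$ on this interval, $|G_\ep|\ge c'/(2\ell s)$ on a subset of length at least $c's/(2C)$. Integration over the arc proves (b).

For (c), the region $|d|\ge K|\ep|$ contributes at most $C/|\ep|$ by (a). In the remaining strip, Eq.~\eqref{eq:log} gives
\begin{equation}
|I_\ep-I_0|\le C\left(1+|\ep|L+\bigl|\ln|1-\delta_\ep/d|\bigr|\right).
\end{equation}
The square of this bound has integral at most $C|\ep|$ over the strip, because $\ln|1-1/t|$ is square integrable on the real line. Division by $\ep^2$ proves (c).
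\end{proof}

\subsection{Finite deformations}

\begin{theorem}\label{th:finite}
Assume Eq.~\eqref{eq:active}. There are $h_0,c_0>0$ such that, for $h\le h_0$, $\ep\ne0$, and $|\ep|+d_*\le c_0h$,
\begin{equation}
\left(\Ex\bigl|Y^{\rm fix}_{\ep,h}-Y_\ep\bigr|^2\right)^{1/2}\ \ge\ \frac{c\,h}{\sqrt{|\ep|+d_*}} .
\label{eq:law}
\end{equation}
For $d_*=0$, the left side is also at most $Ch/\sqrt{|\ep|}$.
\end{theorem}

\begin{proof}
The upper bound follows from Eq.~\eqref{eq:var} and Lemma~\ref{lem:G}(c).

For the lower bound, split $G=G_\ep$ into Fourier parts $G_<$ and $G_>$ at $|k|=1/(2h)$. The mean squared error is at least the variance, which is at least $ch^2\|G_>\|_2^2$. We show that $G_>$ carries a fixed fraction of the norm of $G$.

Let $T$ be the tube $|d|\le\zeta h$, with $0<\zeta<1$. Take a Schwartz function $\psi$ with $\widehat\psi=1$ on $|k|\le1/2$, and put $\psi_h(x)=h^{-2}\psi(x/h)$. Then $G_<=\psi_h*G_<$, and the Cauchy--Schwarz inequality gives $|G_<|^2\le C|\psi_h|*|G_<|^2$. The tube meets any square of side $h$ in an area at most $C\zeta h^2$. Thus $\int_T|\psi_h(x-y)|\,\dd^2x\le C\zeta$ for every $y$, and
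\begin{equation}
\|G_<\|_{L^2(T)}\le C\sqrt\zeta\,\|G\|_2 .
\end{equation}
Fix $\zeta$ so that $C\sqrt\zeta\le1/2$. If $c_0\le\zeta/K$, Lemma~\ref{lem:G}(a) bounds the norm of $G$ outside $T$ by $C/\sqrt h$. Therefore
\begin{equation}
\|G\|_2\le\|G_>\|_2+\tfrac12\|G\|_2+C/\sqrt h .
\end{equation}
Lemma~\ref{lem:G}(b) with $s=K(|\ep|+d_*)$ gives $\|G\|_2\ge c/\sqrt{|\ep|+d_*}$. For small $c_0$ the last term above is at most $\|G\|_2/4$. Hence $\|G_>\|_2\ge\|G\|_2/4$, which proves Eq.~\eqref{eq:law}.
\end{proof}

Theorem~\ref{th:moving} below shows that $Y_\ep$ is bounded, so Eq.~\eqref{eq:law} also bounds the relative error from below. At fixed $\ep$ the response does converge as $h\to0$. However, a smaller deformation and a deeper renderer both raise the error bound at a given resolution.

\subsection{The tangent response}

A large variance could in principle come from grid placements that become rarer under refinement. The next result excludes this for the tangent response. The reason is that the ray closest to the curve typically has $|d|\sim h^2$. It carries an area $h^2$ and a derivative of order $h^{-2}$, so it makes a finite contribution at every resolution.

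\begin{theorem}\label{th:tangent}
Assume Eq.~\eqref{eq:active}. There are $h_0,t_0,c>0$ such that, for $h\le h_0$, $t\ge t_0$, and $|\ep|+d_*\le ch^2/t$,
\begin{equation}
\Pr\left(\bigl|Y^{\rm fix}_{\ep,h}-Y_*\bigr|\ge t\right)\ge\frac ct
\qquad\text{for every number }Y_* .
\label{eq:tail}
\end{equation}
In particular, for the complete image, the tangent response $Y^{\rm fix}_{0,h}$ has no finite mean. It does not converge in probability to any number as $h\to0$.
\end{theorem}

\begin{proof}
Let $\omega$ be small and put $s=\omega h^2$. Take $A_s$ from Lemma~\ref{lem:G}(b), and let $T$ be the tube $|d|\le\sqrt\omega\,h^2$. It contains $A_s$ when $\ell\sqrt\omega\le1$. A node in $A_s$ contributes a term of modulus at least $c_1/\omega$ to the pixel sum, for some constant $c_1$.

Let $Y_{\rm out}$ be the contribution of the nodes outside $T$, and let $\bar Y$ be its mean. Lemmas~\ref{lem:grid} and \ref{lem:G}(a) give $\operatorname{Var}Y_{\rm out}\le C\omega^{-1/2}$. By Chebyshev's inequality,
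\begin{equation}
\Pr\left(|Y_{\rm out}-\bar Y|>\frac{c_1}{4\omega}\right)\le C\omega^{3/2}.
\label{eq:cheb}
\end{equation}
Consider the event that $T$ contains exactly one node and that this node lies in $A_s$. Its indicator is at least the number of nodes in $A_s$ minus the number of distinct pairs in $A_s\times T$. By Lemma~\ref{lem:grid}, its probability is at least $c\omega-C\omega^{3/2}$. The event that $T$ contains no node has probability at least $1-C\sqrt\omega$.

Combine each event with Eq.~\eqref{eq:cheb}. For small $\omega$,
\begin{equation}
\Pr\left(|Y^{\rm fix}_{\ep,h}-\bar Y|\ge\frac{3c_1}{4\omega}\right)\ge c\,\omega,\qquad
\Pr\left(|Y^{\rm fix}_{\ep,h}-\bar Y|\le\frac{c_1}{4\omega}\right)\ge\frac12 .
\end{equation}
The two sets of values are a distance $c_1/(2\omega)$ apart. Any $Y_*$ is therefore at least $t=c_1/(4\omega)$ away from one of them, which proves Eq.~\eqref{eq:tail}. The condition $K(|\ep|+d_*)\le s$ is the stated restriction on $\ep$ and $d_*$. For $\ep=d_*=0$, the bound holds for all $t\ge t_0$ and $h\le h_0$, and the last two claims follow.
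\end{proof}

\section{A convergent metric response}\label{sec:moving}

\subsection{The moving screen}

Let $\chi(d)$ be a smooth cutoff that equals one near $d=0$ and is supported inside the collar. With $\chi$ evaluated at $\rho-\rho_c(\vp;0)$, define
\begin{equation}
\Phi_\ep(\rho,\vp)=(\rho+\chi\delta_\ep,\ \vp),\qquad
J_\ep=(1+\chi'\delta_\ep)\left(1+\frac{\chi\delta_\ep}{\rho}\right).
\label{eq:map}
\end{equation}
When $|\chi'\delta_\ep|<1$, the map $\Phi_\ep$ is a diffeomorphism with area Jacobian $J_\ep$. It carries the Kerr critical curve to the deformed one. A change of variables gives the exact identity
\begin{equation}
V_\ep=\int F_\ep\,\dd^2x,\qquad F_\ep(x)=J_\ep(x)\,g(\Phi_\ep x)\,I_\ep(\Phi_\ep x).
\end{equation}
Our estimate of the response is
\begin{equation}
Y^{\rm mov}_{\ep,h}=\left\langle\frac{F_\ep-F_0}{\ep}\right\rangle_h .
\label{eq:estimator}
\end{equation}
Thus the deformed ray is launched from $\Phi_\ep x_j$, is weighted by $J_\ep$, and receives the Fourier factor of its displaced position. No extra rays are needed. The displacement comes from the one dimensional maximization in Lemma~\ref{lem:curve}.

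\begin{theorem}\label{th:moving}
For every source of Sec.~\ref{sec:source}, with all image orders retained, $|Y_\ep|\le C$. The estimate \eqref{eq:estimator} is unbiased, and
\begin{equation}
\left(\Ex\bigl|Y^{\rm mov}_{\ep,h}-Y_\ep\bigr|^2\right)^{1/2}\le Ch
\label{eq:uniform}
\end{equation}
uniformly in $\ep$. If $\partial_\ep F_\ep$ exists almost everywhere at $\ep=0$, then $Y_0=\lim_{\ep\to0}Y_\ep$ exists and equals its integral, and Eq.~\eqref{eq:uniform} also holds at $\ep=0$. Omitting the nodes with $|\rho-\rho_c(\vp;0)|<d_*\le1/2$ adds a bias of at most $Cd_*\ln^2d_*$.
\end{theorem}

\begin{proof}
Where $\chi=1$, the point $\Phi_\ep x$ has the same offset $d$ from the deformed curve as $x$ has from the Kerr curve. There $I_\ep(\Phi_\ep x)=\It(d,\vp,\ep)$, and Eq.~\eqref{eq:eder} applies. Elsewhere in the collar, $|d|$ is bounded below, so Eqs.~\eqref{eq:dder} and \eqref{eq:eder} give a bounded derivative. Outside the collar, $\Phi_\ep$ is the identity and $I_\ep$ is Lipschitz in $\ep$. The factors $J_\ep$ and $g\circ\Phi_\ep$ are smooth in $\ep$, and the intensity is at most $CL$. Hence
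\begin{equation}
\left|\frac{F_\ep-F_0}{\ep}\right|\le CL^2
\label{eq:dominate}
\end{equation}
on a fixed bounded support. The right side is integrable and square integrable. Lemma~\ref{lem:grid} gives unbiasedness and Eq.~\eqref{eq:uniform}. Dominated convergence gives the limit $\ep\to0$. Integrating Eq.~\eqref{eq:dominate} over $|d|<d_*$ gives the last statement.
\end{proof}

For continuously differentiable intensities off the curve, the tangent response is the absolutely convergent integral
\begin{equation}
Y_0=\int\Bigl[g\,(\partial_\ep I+\bm v\cdot\nabla I)+I\,\nabla\cdot(g\bm v)\Bigr]_{\ep=0}\dd^2x,
\qquad \bm v=\chi\,(\partial_\ep\rho_c)\,\bm e_\rho .
\label{eq:exact}
\end{equation}
The two terms in the inner parentheses are each of order $1/d$. They cancel on each ray, so the grid no longer has to produce the cancellation.

The estimates behind Eq.~\eqref{eq:eder} hold crossing by crossing. Equation~\eqref{eq:uniform} therefore also holds for a model with a fixed crossing budget, with a constant independent of the budget. It also holds with a nonnegative Lipschitz absorption coefficient per unit Mino time that vanishes outside $0<w<w_+$. In that case the optical depth obeys Eq.~\eqref{eq:eder}, the attenuation is at most one, and $L^2$ in Eq.~\eqref{eq:dominate} becomes $L^3$.

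\subsection{A graded screen for smooth sources}

For a smooth source, no random placement is needed. Measure $d$ from the deformed curve and put $d=\pm e^{-l}$ in the collar. Then
\begin{equation}
V_\ep=\int[1-\chi(d)]\,gI_\ep\,\dd^2x+\sum_\pm\int_0^{2\pi}\!\dd\vp\int_{-\infty}^{\infty}\!\dd l\;
e^{-l}\left[\rho\,\chi\,g\,\It\,\right]_{d=\pm e^{-l}} .
\label{eq:graded}
\end{equation}
Evaluate the first integral on a Cartesian grid of spacing $1/N$. Evaluate the second by the trapezoidal rule with spacings $2\pi/N$ in $\vp$ and $N^{-1/2}$ in $l$, and omit $l>\sqrt N$. Use the same nodes in $(l,\vp)$ for every $\ep$. This takes $O(N^2)$ rays. Exponential substitutions are a classical treatment of endpoint singularities \cite{Trefethen2014}. Lemma~\ref{lem:near} shows that this one works for all subrings and commutes with the metric derivative.

\begin{theorem}\label{th:graded}
For a smooth source, the rule above gives $V_\ep$ and $Y_\ep$ with errors at most $C_kN^{-k}$ for every $k$. The bound is uniform in $\ep$ and includes $\ep=0$.
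\end{theorem}

\begin{proof}
The first integrand is smooth in $(x,\ep)$ and has compact support. The second is smooth, is periodic in $\vp$, and vanishes for $l$ below a constant. Since $\partial_l=-d\partial_d$, Lemma~\ref{lem:near} bounds its derivatives of order $k$ in $(l,\vp,\ep)$ by $C_k(1+|l|)^{k+1}e^{-l}$. The difference quotient of each integrand is an average of its $\ep$ derivative, so it obeys bounds of the same form. All these derivatives are integrable, uniformly in $\ep$.

The Fourier transforms of the integrands therefore decay faster than any power. By Poisson summation, the error of the untruncated rule is bounded by any power of the largest spacing, which is $O(N^{-1/2})$. The omitted nodes contribute $O(Ne^{-\sqrt N})$.
\end{proof}

\subsection{Consequence for the closure likelihood}

Let $\mathbf m(\ep)$ be the vector of model closure phases and log closure amplitudes, with fixed covariance $\mathbf C$ \cite{Blackburn2020}. As in Ref.~\cite{Fathi2026}, the nuisance parameters change the angular scale, the position angle, the compact flux fraction, and an analytic extended component. Let $\mathbf P_\perp$ project out the whitened nuisance Jacobian at $\ep=0$. The quantities tested in that work are functions of
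\begin{equation}
\mathbf p_\ep=\mathbf P_\perp\mathbf C^{-1/2}\,\frac{\mathbf m(\ep)-\mathbf m(0)}{\ep},
\qquad \Delta\chi^2=\ep^2\|\mathbf p_\ep\|^2,\qquad \sigma_\ep=\|\mathbf p_0\|^{-1},
\end{equation}
where $\mathbf p_0$ is the limit, when it exists.

\begin{corollary}\label{cor:closure}
Suppose that no model visibility vanishes at $\ep=0$, that the nuisance Jacobian has full column rank, and that $\|\mathbf p_\ep\|$ is bounded below. Fix $0<\nu<1$. For sufficiently small $h$ and each small $\ep$, the moving screen gives $\mathbf p_\ep$ with error at most $Ch/\sqrt\nu$, with probability at least $1-\nu$. The relative errors of $\Delta\chi^2$ and $\sigma_\ep$, and the error in the direction of $\mathbf p_\ep$, obey the same bound. For a smooth source on the graded screen, all these errors are $O(N^{-k})$.
\end{corollary}

\begin{proof}
Collect the compact visibilities and their responses in vectors $\mathbf V_\ep$ and $\mathbf Y_\ep$. Locally $\mathbf m=\Psi(\mathbf V)$ with $\Psi$ smooth, and
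\begin{equation}
\frac{\mathbf m(\ep)-\mathbf m(0)}{\ep}=\int_0^1\Psi'(\mathbf V_0+t\ep\mathbf Y_\ep)\,\mathbf Y_\ep\,\dd t .
\end{equation}
This expression is smooth in $(\mathbf V_0,\mathbf Y_\ep,\ep)$ and contains no division by $\ep$. The Jacobian is a smooth function of finitely many integrals of $I_0$ against smooth kernels. At full rank, the projector is a smooth function of the Jacobian. Thus $\mathbf p_\ep$ is locally Lipschitz in finitely many quantities, each with rms error $O(h)$. Markov's inequality and the lower bound on $\|\mathbf p_\ep\|$ give the first claims. Theorem~\ref{th:graded} gives the last.
\end{proof}

Under these conditions, any fixed tolerance in the response safeguard is met at a resolution that does not grow as the deformation decreases.

\section{Discussion}\label{sec:discussion}

\subsection{What the error law explains}

Table~\ref{tab:rates} collects the results. The gap between its first two rows is the separation between image and response convergence reported in Ref.~\cite{Fathi2026}.

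\begin{table}[h]
\caption{Errors for the complete image. The first four rows refer to random grid placement, and their rates are rms errors. The second and third rows assume Eq.~\eqref{eq:active}.}
\label{tab:rates}
\begin{tabular}{llll}
\toprule
Quantity & Screen & Source & Error\\
\midrule
Visibility & fixed & Lipschitz & $\le Ch$\\
Response, $0<|\ep|\le c_0h$ & fixed & Lipschitz or smooth & between $ch/\sqrt{|\ep|}$ and $Ch/\sqrt{|\ep|}$\\
Tangent response & fixed & Lipschitz or smooth & does not tend to zero\\
Finite or tangent response & moving & Lipschitz & $\le Ch$\\
Finite or tangent response & moving and graded & smooth & $\le C_kN^{-k}$ for every $k$\\
\bottomrule
\end{tabular}
\end{table}

The production grids of that work have $h=24/N$ with $N=192$, 224, and 256. Its nonzero charges have $5\times10^{-4}\le|\ep|\le0.06$. The combination $h/\sqrt{|\ep|}$ then lies between $0.38$ and $5.6$, and the full refinement lowers it by only one quarter. Smoothing changes $g$, and $2\times2$ pixel integration changes the effective spacing. Neither alters the law. These facts are consistent with the reported behavior. They do not reproduce the value $49\%$, since our constants are not evaluated and the crossing budget of that code is not specified.

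Our results support point sampling as a cause, but they change the proposed remedy. Grazing rays are not needed for the failure. Their screen positions do not depend on $\ep$, because Eq.~\eqref{eq:polar} does not. Appendix~\ref{app:cone} shows more for the geometry $|a|=0.94$, $i=22^\circ$ of Ref.~\cite{Fathi2026}. No ray grazes a cone of half angle between $30^\circ$ and $90^\circ$ outside the horizon. This includes the range $40^\circ$--$90^\circ$ used in recent dual-cone fits \cite{Feyan2026}. Moreover, Theorems~\ref{th:finite} and \ref{th:tangent} hold for smooth volume emission. In the optically thin limit, a smoother source does not repair a fixed screen, while a moving screen works for the surface model itself.

\subsection{Dark matter controls}

Equation~\eqref{eq:shift} divides the dark matter profiles into two classes. If mass is enclosed by a luminous photon orbit, as for an uncut spike, the critical curve moves. The fixed screen then obeys Eq.~\eqref{eq:law}, and the very small size of a realistic halo is a numerical disadvantage. If the mass function vanishes on a neighborhood of the photon shell, as for a capture suppressed spike, then $\delta_\ep=0$ for small $\ep$. The fixed and moving screens coincide, and Eq.~\eqref{eq:uniform} applies. In both classes, the true visibility change is $O(\ep)$, with no enhancement from the infinite sequence of subrings.

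\subsection{Scope and limitations}

We have not run a ray tracer or refitted any data. The theorems give rates, so the resolution needed for a given source must still be measured. Independent placements of the moving grid provide an error estimate, because Eq.~\eqref{eq:estimator} is unbiased and has finite variance. The lower bounds concern averages over grid placement and linear observables. They do not describe every individual grid.

The proofs use separability, stationarity, and axisymmetry. They do not cover sharp radial edges of emission, cones narrower than the inclination, or extremal spin. We do not prove the lower bounds with absorption, which dims the deep subrings. The graded rule also needs accurate rays at very small $|d|$, for which methods such as those of Ref.~\cite{ChuZhang2026} are suitable.

Finally, Ref.~\cite{Fathi2026} found that its Kerr source does not fit the 2017 closure data adequately. A convergent response does not remove that problem, and we draw no conclusion about the tidal charge of M87*.

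\section{Conclusions}\label{sec:conclusions}

We have turned an observed gap between image and response convergence into a sharp error law. When a deformation moves a luminous critical curve, a fixed screen has response error of order $h/\sqrt{|\ep|}$. Its exact tangent response does not converge at all for the complete optically thin image. Neither a smooth source nor screen smoothing changes these conclusions.

The same analysis gives the remedy. At fixed distance from the critical curve, the metric sensitivity of the intensity grows only as the square of a logarithm. The response of the moving screen therefore converges uniformly in the deformation, and so does the projected closure likelihood. The practical rule is the following:
\begin{quote}
Rays in two nearby spacetimes should be compared at equal offsets from their own critical curves, with the corresponding area weights and Fourier factors.
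\end{quote}

\appendix

\section{Estimates for near critical rays}\label{app:near}

We prove Lemma~\ref{lem:near}. Write $p=(d,\vp,\ep)$ and $D=d\,\partial_d$, and first take $|d|$ small. Extend $f$ smoothly to an interval slightly larger than $[0,w_+]$. The weights vanish on the added parts. Rays can then be continued slightly beyond $\tau_e$, and no endpoint terms arise in the derivatives.

\emph{Radial normal form.} By Eq.~\eqref{eq:factor} and Lemma~\ref{lem:curve}, at $d=0$ the only zero of $\Ppot$ on this interval is $w_c$. At that point $\Ppot'=0$, $\Ppot''>0$, and $\partial_d\Ppot<0$.

We use the Malgrange preparation theorem \cite{Hormander}. If a smooth real function of $(w,p)$ has a zero of order exactly two in $w$ at some point, it is locally a nonvanishing smooth function times a monic quadratic in $w$ with smooth real coefficients. Thus
\begin{equation}
\Ppot=Q(w,p)\left[(w-w_0(p))^2+e(p)\right],\qquad Q>0 .
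\label{eq:prep}
\end{equation}
Away from $w_c$ we define $Q$ as the quotient, so Eq.~\eqref{eq:prep} holds on the whole interval. Finitely many such patches cover all $\vp$.

At $d=0$, the double zero forces $w_0=w_c$, $e=0$, and $Q(w_c,p)=\gamma^2$. Also $Q\,\partial_de=\partial_d\Ppot<0$ there. Hence $e=-d\,E(p)$ with $E$ smooth and positive.

Define $\sigma$ by $\dd\sigma=\sqrt Q\,\dd\tau$, with $\sigma=0$ at the observer. Then $y=w-w_0$ satisfies $(\dd y/\dd\sigma)^2=y^2+e$. The exact solution with the initial data of Eq.~\eqref{eq:radial} is
\begin{equation}
w=w_0+\xi_+-\xi_-,\qquad \dot w=\sqrt Q\,(\xi_++\xi_-),\qquad
\xi_-=Ae^{-\sigma},\qquad \xi_+=-\frac{d\,E}{4A}\,e^{\sigma},
\label{eq:solution}
\end{equation}
where $A=\frac12\bigl(w_0+\sqrt{w_0^2+e}\bigr)$ is smooth and positive. For either sign of $d$, the ray leaves $[0,w_+]$ at $\sigma_e=L+O(1)$. Until then,
\begin{equation}
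|\xi_\pm|\le C,\qquad |d|\le C|\xi_+|,\qquad \int_0^{\sigma_e}(|\xi_+|+|\xi_-|)\,\dd\sigma\le C .
\label{eq:sums}
\end{equation}
The last bound also holds for a sum over values of $\sigma$ whose spacing is bounded below. The Mino time is $\tau=\int_0^\sigma Q^{-1/2}\dd\sigma'$. Since $Q=\gamma^2+O(|\xi_+|+|\xi_-|)$, we have $\tau_e=L/\gamma+O(1)$.

\emph{Radial derivatives.} At fixed $\sigma$, we have $D\xi_+=[1+O(d)]\xi_+$ and $D\xi_-=O(d)\xi_-$. The operator $D$ applied to a smooth coefficient is $O(d)$. The operator $\partial_\ep$ multiplies $\xi_\pm$ by bounded factors. Therefore, at fixed $\sigma$,
\begin{equation}
|Dw|+|D\dot w|+|D\tau|\le C|\xi_+|,\qquad
|\partial_\ep w|+|\partial_\ep\dot w|\le C,\qquad |\partial_\ep\tau|\le CL .
\end{equation}
For any parameter derivative $X$,
\begin{equation}
X\big|_\tau=X\big|_\sigma-\bigl(X\tau\big|_\sigma\bigr)\sqrt Q\,\partial_\sigma .
\label{eq:convert}
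\end{equation}
At fixed $\tau$ this gives $|D(w,\dot w)|\le C|\xi_+|$ and $|\partial_\ep(w,\dot w)|\le CL$.

At fixed $\sigma$, any product of $D$, $\partial_\vp$, $\partial_\ep$, and $\partial_\sigma$ leaves $\xi_\pm$ bounded and leaves $\tau$ of order at most $L$. Each use of Eq.~\eqref{eq:convert} thus adds at most one factor of $L$. Derivatives of $(w,\dot w)$ of order $k$ at fixed $\tau$ are $O(L^k)$.

\emph{Polar motion.} In the collar, $\Tpot(0)=\eta>0$ and $\Tpot(1)=-\lambda^2\le0$. The only real zeros of $\Tpot$ are then simple zeros $\pm\mu_+$, with $\cos i\le\mu_+\le1$. The motion is periodic, with a smooth period $\Pi(x)$ bounded above and below. Hence $\mu$ is a smooth function of $x$ and $\tau/\Pi(x)$, periodic in the latter.

Since $|\mu_m|<\mu_+$, each surface is crossed transversally twice per period. The crossing times form finitely many sequences $\tau^{(j)}(x)+n\Pi(x)$ with smooth $\tau^{(j)}$. For $\tau\le CL$, derivatives of order $k$ of $\mu$, $\dot\mu$, and $\tau_n$ with respect to $x$ are $O(L^k)$. The parameters $p$ enter only through $x$, with $Dx=O(d)$ and $\partial_\ep x=O(1)$.

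\emph{The intensity.} Both at fixed $\tau$ and at the crossing times, we have shown that
\begin{equation}
|DZ|\le C(|\xi_+|+|d|L),\qquad |\partial_\ep Z|\le CL .
\end{equation}
The ray lasts for a time $O(L)$ and has $O(L)$ crossings. The Lipschitz property and Eq.~\eqref{eq:sums} give $|D\It|\le C(1+|d|L^2)\le C$ and $|\partial_\ep\It|\le CL^2$. For smooth weights, the chain rule gives $C_kL^{k+1}$ at order $k$.

To obtain Eq.~\eqref{eq:log}, compare $Z$ with the spherical orbit $Z_c=(w_c,0,\mu,\dot\mu)$, whose polar motion is evaluated at $d=0$. At equal times and at corresponding crossings,
\begin{equation}
|Z-Z_c|\le C(|\xi_+|+|\xi_-|+|d|L).
\end{equation}
Replacing $Z$ by $Z_c$ and $x$ by the critical point therefore changes the intensity by $O(1)$. The emission along $Z_c$ is periodic, so its total is $\mathcal E\tau_e+O(1)=\Lambda L+O(1)$. The average $\mathcal E$ over one period is Lipschitz in $(\vp,\ep)$.

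\emph{The remaining rays.} When $|d|$ is bounded below and $x$ is bounded, $\tau_e$ is bounded. The solutions then depend smoothly on $(x,\ep)$. In the rest of the collar the crossings are still transversal, so all the estimates hold there.

Outside the collar, the crossing times at fixed $x$ do not depend on $\ep$. Their number is bounded. Indeed, $\dot\mu$ solves the linear equation $\dddot\mu=\frac12\Tpot''\dot\mu$ with a bounded coefficient. By Sturm comparison, its zeros are uniformly separated unless $\mu$ is constant, in which case there is no crossing. Between two zeros, each surface is crossed at most once. Thus $I_\ep$ is bounded and Lipschitz in $\ep$. For a smooth source, the crossing times are also locally smooth in $x$, and so is the intensity. \qed

\section{Averages over grid placement}\label{app:grid}

We prove Lemma~\ref{lem:grid}. At fixed $O$ and $h'$, the pixel sum is a periodic function of $v$ with Fourier coefficients $\widehat F(Oj/h')$. Its mean is $\widehat F(0)$. By Parseval's identity, its variance is $\sum_{j\ne0}|\widehat F(Oj/h')|^2$.

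For fixed $j\ne0$, the random vector $k=Oj/h'$ has density $(2\pi\ln2\,|k|^2)^{-1}$ on the annulus $|j|/(2h)\le|k|\le|j|/h$. Hence
\begin{equation}
\operatorname{Var}\langle F\rangle_h=\int\frac{n(h|k|)}{2\pi\ln2\,|k|^2}\,|\widehat F(k)|^2\,\dd^2k,
\qquad n(t)=\#\{j\ne0:\ t\le|j|\le2t\}.
\end{equation}
The count $n(t)$ is zero for $t<1/2$ and lies between $ct^2$ and $Ct^2$ for $t\ge1/2$. This proves Eq.~\eqref{eq:var}.

Averaging over $v$ gives the mean node count $|A|\,\Ex\,h'^{-2}$ and the mean pair count
\begin{equation}
\Ex\left[h'^{-2}\int_A\sum_{j\ne0}\mathbf 1_B(x+h'Oj)\,\dd^2x\right].
\end{equation}
The sum over $j\ne0$ of the densities of $y=h'Oj$ is $n(|y|/2h)/(2\pi\ln2\,|y|^2)\le C/h^2$. The pair bound follows. \qed

\section{The dual-cone source}\label{app:cone}

\emph{Regularity.} In Ref.~\cite{Chang2024}, the fluid has a constant boost relative to the zero angular momentum frame. The weight is the product of a radial profile, the redshift factor to the power $3+s_\nu$, a path length, and the sine of the magnetic pitch angle to the power $1+s_\nu$. Here $s_\nu$ is the spectral index. The path length is proportional to $1/|n_\perp|$, where $\bm n$ is the photon direction in the fluid frame and $n_\perp$ is its component normal to the surface.

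On each surface, the frame components of the photon momentum, multiplied by $\sqrt f$, are smooth functions of $(Z,x,\ep,\sqrt f)$. The time component is positive, including at the horizon. Thus $\bm n$ is smooth in these variables, and the redshift factor is $\sqrt f$ times a smooth positive function. A capped path length is Lipschitz in $\bm n$, and so is the pitch angle factor if $s_\nu\ge0$.

The weight is therefore the radial profile times $f^{(3+s_\nu)/2}$ times a Lipschitz function of $(Z,x,\ep,\sqrt f)$. The power of $f$ compensates for the singular derivative of $\sqrt f$. If the double power law profile decays at least as $1/r$, the weight is Lipschitz and vanishes at $w=0$ and $w=w_+$, as required.

\emph{Absence of grazing.} Take $\ep=0$ and $a\ne0$. A ray tangent to a surface has $\Tpot(\mu_m)=0$. For $\eta>0$ this is impossible, since $|\mu_m|<\mu_+$. For $\eta\le0$ the ray never reaches the equator, so the surface must be a cone with $i<\theta_m<\pi/2$. Equation~\eqref{eq:vortical} gives $\dot w\ge1$, so $\tau_e\le1/r_+$.

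On $i\le\theta\le\theta_m$, the tangency condition gives
\begin{equation}
\dot\theta^2=a^2(\sin^2\theta_m-\sin^2\theta)-\lambda^2(\cot^2\theta-\cot^2\theta_m)\le a^2(\sin^2\theta_m-\sin^2\theta).
\end{equation}
The time needed to reach the cone is therefore at least
\begin{equation}
\int_i^{\theta_m}\frac{\cos\theta\,\dd\theta}{|a|\sqrt{\sin^2\theta_m-\sin^2\theta}}
=\frac1{|a|}\arccos\frac{\sin i}{\sin\theta_m}.
\end{equation}
No grazing occurs outside the horizon if
\begin{equation}
\arccos\frac{\sin i}{\sin\theta_m}>\frac{|a|}{r_+}.
\end{equation}
The rays with $\eta\le0$ form a compact set, so the conclusion persists for small $\ep$. For $|a|=0.94$ and $i=22^\circ$, the right side is $0.701$. The left side is $0.724$ at $\theta_m=30^\circ$ and increases with $\theta_m$.

\end{document}
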